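\documentclass[10pt,twoside,a4paper]{amsart}

\usepackage{amsfonts,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\D}{\nabla_{A}}
\newcommand{\HA}{H^{1}_{A}}

\numberwithin{equation}{section}

\title[A short proof of a magnetic resolvent estimate]{A short proof of the uniform resolvent estimate for the electromagnetic Helmholtz equation with critical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the uniform resolvent estimate of Barcel\'o, Vega and Zubeldia for magnetic Schr\"odinger operators with critical singularities. The combination of Morawetz identities is replaced by a pointwise cancellation and by the fact that the energy decreases under dilations. The argument applies directly to weak solutions and uses no elliptic regularity.
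\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq 2$, let $A$ be a real vector field and $V$ a real function on $\Rd$, and set
$$
H_{A}=\D^{2}+V,\qquad \D=\nabla+iA .
$$
We write $r=|x|$, and $\|\cdot\|$ is the norm of $L^{2}(\Rd)$. The magnetic field $B_{lj}=\partial_{j}A_{l}-\partial_{l}A_{j}$ will enter only through its tangential part $(B_{\tau})_{j}=\sum_{l}x_{l}B_{lj}/r$. We abbreviate
\begin{equation}\label{bW}
b=rB_{\tau}=\nabla(x\cdot A)-A-(x\cdot\nabla)A,\qquad W=\partial_{r}(rV)=V+x\cdot\nabla V .
\end{equation}
Our subject is the main resolvent estimate of Barcel\'o, Vega and Zubeldia \cite[Theorem 1.6]{BVZ} for the equation
\begin{equation}\label{helm}
H_{A}u+(\lambda\pm i\varepsilon)u=f,\qquad \lambda\in\R,\quad \varepsilon>0 .
\end{equation}

The setting is as follows. Let $\Omega\subset\Rd$ be an open set of full measure that is invariant under $x\mapsto sx$ for all $s>0$. Let $A\in L^{2}_{loc}(\Omega)$ and $V\in L^{1}_{loc}(\Omega)$, and let $\HA$ be the closure of $C^{\infty}_{c}(\Omega)$ in the norm $(\|\D\phi\|^{2}+\|\phi\|^{2})^{1/2}$. If $A\in L^{2}_{loc}(\Rd)$, then $\Omega=\Rd$ gives the space of all $\phi\in L^{2}$ with $\D\phi\in L^{2}$ \cite[Theorem 7.22]{LL}. So does $\Omega=\Rd\setminus\{0\}$, since a point has zero capacity. For the Aharonov--Bohm potential one removes the singular set, which gives the Friedrichs extension. These are the settings of \cite{BVZ}. As there, $\int|V||\phi|^{2}$ is assumed to be bounded by a multiple of $\|\D\phi\|^{2}+\|\phi\|^{2}$, so that the form
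$$
q(v,w)=\int \D v\cdot\overline{\D w}-\int Vv\bar w,\qquad q(v)=q(v,v),
$$
is continuous on $\HA$.

The hypotheses are that the distributions $b$ and $W$ are locally integrable functions on $\Omega$ and that, for all $\phi\in\HA$,
\begin{itemize}
\item[\bf(H1)] $\displaystyle\int V|\phi|^{2}\leq\|\D\phi\|^{2}$, that is, $q\geq0$;
\item[\bf(H2)] $\displaystyle\int W_{-}|\phi|^{2}\leq A_{V}\|\D\phi\|^{2}$ and $\|b\phi\|\leq A_{B}\|\D\phi\|$,
\end{itemize}
where $W_{-}=\max(-W,0)$ and
$$
\delta:=1-A_{V}-2A_{B}>0 .
$$
We also use Hardy's inequality
\begin{equation}\label{hardy}
\|\phi/r\|\leq h\|\D\phi\|,\qquad \phi\in\HA .
\end{equation}
For $d\geq3$ it holds with $h=2/(d-2)$, by the classical case $A=0$ and the diamagnetic inequality $|\nabla|\phi||\leq|\D\phi|$ \cite[Theorem 7.21]{LL}. For $d=2$ it is an assumption.

Equations are understood weakly. For $v\in\HA$ and $g\in L^{2}+r^{-1}L^{2}$, the statement $H_{A}v=g$ means that $q(v,w)=-\int g\bar w$ for all $w\in\HA$. The integral converges by \eqref{hardy}.

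\begin{exa}
If $A$ is homogeneous of degree $-1$ and $x\cdot A=0$, as is the Aharonov--Bohm potential, then $b=0$ by \eqref{bW}. For $d\geq3$ one may add $V=a/r^{2}$ with $0\leq a<(d-2)^{2}/4$, and then $A_{V}=4a/(d-2)^{2}$. For $d=2$, the Aharonov--Bohm potential with non-integer flux satisfies \eqref{hardy} by a theorem of Laptev and Weidl \cite{LW}.
\end{exa}

\begin{thm}[Barcel\'o, Vega and Zubeldia]\label{main}
Assume {\bf(H1)} and {\bf(H2)}, and also \eqref{hardy} if $d=2$. There is a constant $C$, depending only on $d$, $h$ and $\delta$, such that every solution $u\in\HA$ of \eqref{helm} with $rf\in L^{2}$ satisfies
\begin{itemize}
\item[(i)] $\|\D(e^{\mp i\lambda^{1/2}r}u)\|\leq C\|rf\|$ if $0<\varepsilon<\lambda$;
\item[(ii)] $\|\D u\|\leq C\|rf\|$ if $\lambda\leq\varepsilon$.
\end{itemize}
\end{thm}

In both cases \eqref{hardy} gives $\|u/r\|\leq hC\|rf\|$.

The statement differs from that of \cite{BVZ} in three respects. First, (H1) is assumed there with a factor $\nu<1$ on the right, while here $\nu=1$ is allowed. Second, the standing conditions \cite[(2.2), (2.3)]{BVZ}, which serve there to justify integrations by parts, are not needed. Third, for $d=2$ the November 2012 version of \cite{BVZ} asks only that $A$ be continuous and $\operatorname{curl}A$ locally integrable away from the origin, but its proof uses \eqref{hardy}. Without \eqref{hardy} the statement is false; see Remark \ref{plane}. The second theorem of \cite{BVZ}, a sharp radiation condition under different hypotheses, is not treated here.

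The proof in \cite{BVZ} adds up four integral identities, one of them the magnetic Morawetz identity, completes the squares, and estimates seven remaining terms. The same scheme is used by Fanelli, Krej\v{c}i\v{r}\'ik and Vega \cite{FKV}, by Bouclet and Mizutani \cite{BM}, and in the survey of Cossetti and Krej\v{c}i\v{r}\'ik \cite[Sections 8, 9]{CK}, which is the most compact account we know. The Morawetz multiplier contains $x\cdot\D u$, which need not be an admissible test function. The justification by cut-offs and difference quotients in \cite{CFK} is a substantial further task, and for $d\geq3$ it requires $V\in W^{1,d/2}_{loc}$ and $A\in W^{1,d}_{loc}$; see \cite[Sections 6, 7]{CK}.

The proof below needs neither the combination of identities nor that regularization. Put
\begin{equation}\label{notation}
D=x\cdot\D+\frac{d-1}{2},\qquad k=\pm\lambda^{1/2},\qquad \eta=\frac{\varepsilon}{2\lambda^{1/2}} .
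\end{equation}
In terms of $v=e^{-ikr}u$, equation \eqref{helm} reads
\begin{equation}\label{conj}
H_{A}v+\frac{2ik}{r}\,m=e^{-ikr}f,\qquad m=Dv+\eta rv .
\end{equation}
When this is multiplied by $\bar m$, the second term becomes purely imaginary at every point. So all that is needed is a lower bound for $-\Re\int H_{A}v\,\bar m$, in which $k$ no longer appears. We get it from two properties of $q$. By (H2), it decreases along the dilations generated by $-D$. By (H1), it is convex, and this turns the decrease into a bound for $-\Re\int H_{A}v\,\overline{Dv}$ without ever differentiating $Dv$.

The ingredients have the following sources. The function $m$ is, up to the phase, the sum of the multipliers of \cite{BVZ}, and the energy estimates \eqref{mass} and Proposition \ref{elliptic} are taken from that paper. Removing the phase first and then using one multiplier is the method of Burq, Planchon, Stalker and Tahvildar-Zadeh \cite[Section 2]{BPST}, who bound $\|u/r\|$ for $A=0$ under hypotheses on each sphere. Finite dilations in virial theorems go back to Weidmann \cite{W}, and were developed for magnetic forms in the Poincar\'e gauge by Avramska-Lukarska, Hundertmark and Kova\v{r}\'ik \cite{AHK}. Testing with a dilate of the solution and using convexity, so as to obtain a Pohozaev inequality in place of an identity, is an idea of Ros-Oton and Serra \cite{RS}. The contribution of this note is to observe that (H1) and (H2) are exactly what that idea requires, and that through \eqref{conj} the one-sided inequality gives the whole theorem.

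Section \ref{key} proves the lower bound, and Section \ref{proof} deduces Theorem \ref{main}.

\section{The key inequality}\label{key}

The hypotheses of Theorem \ref{main} are in force from now on. For $s\geq1$ we define a dilation with parallel transport along rays by
\begin{equation}\label{T}
(T_{s}\phi)(sx)=s^{-\frac{d-1}{2}}e^{-i\theta_{s}(x)}\phi(x),\qquad \theta_{s}(x)=\int_{1}^{s}x\cdot A(tx)\,dt .
\end{equation}
For any weight $\omega$, a change of variables gives
\begin{equation}\label{scale}
\int\omega|T_{s}\phi|^{2}=s\int\omega(sx)|\phi(x)|^{2}\,dx .
\end{equation}

\begin{lem}\label{decrease}
The operator $T_{s}$ is bounded on $\HA$, and
\begin{equation}\label{mono}
q(v)-q(T_{s}v)\geq\frac{\delta}{2}(1-s^{-2})\|\D v\|^{2},\qquad v\in\HA,\quad s\geq1 .
\end{equation}
\end{lem}

\begin{proof}
Every distribution $\Phi$ on $\Omega$ satisfies $\partial_{t}[t\Phi(tx)]=(\Phi+x\cdot\nabla\Phi)(tx)$. Applying this to $V$ and $A$ and using \eqref{bW}, we get
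$$
sV(sx)=V(x)+\int_{1}^{s}W(tx)\,dt,\qquad sA(sx)-\nabla\theta_{s}(x)=A(x)-\int_{1}^{s}b(tx)\,dt .
$$
By (H2), $b\in L^{2}_{loc}(\Omega)$, and hence $\theta_{s}\in H^{1}_{loc}(\Omega)$.

Let $\phi\in C^{\infty}_{c}(\Omega)$. Then $T_{s}\phi$ is a bounded $H^{1}$ function with compact support in $\Omega$, so it belongs to $\HA$ by mollification. Differentiating \eqref{T} in $x$ gives
$$
(\D T_{s}\phi)(sx)=s^{-\frac{d+1}{2}}e^{-i\theta_{s}(x)}G_{s}(x),\qquad G_{s}=\D\phi-i\phi\int_{1}^{s}b(tx)\,dt .
$$
Thus $q(T_{s}\phi)=K(s)-P(s)$, where
$$
K(s)=\|\D T_{s}\phi\|^{2}=s^{-1}\|G_{s}\|^{2},\qquad P(s)=\int sV(sx)|\phi(x)|^{2}\,dx .
$$
Both functions are $C^{1}$, because dilations act continuously on $L^{1}_{loc}(\Omega)$ and $L^{2}_{loc}(\Omega)$. By \eqref{scale} and (H2),
\begin{gather*}
|sK'+K|\leq2\|G_{s}\|\,\|b(s\,\cdot)\phi\|=2\|\D T_{s}\phi\|\,\|bT_{s}\phi\|\leq2A_{B}K,\\
sP'=\int W|T_{s}\phi|^{2}\geq-A_{V}K .
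\end{gather*}
As $2A_{B}<1$, the first line gives $-2K\leq sK'\leq0$, so $s^{-2}K(1)\leq K(s)\leq K(1)$. Since also $\|T_{s}\phi\|^{2}=s\|\phi\|^{2}$, the operator $T_{s}$ is bounded on $\HA$. The two lines together give
$$
(K-P)'(s)\leq-\delta s^{-1}K(s)\leq-\delta s^{-3}K(1).
$$
Integration proves \eqref{mono} for $\phi$, and the general case follows by density.
\end{proof}

\begin{lem}\label{generator}
If $v\in\HA$, then $(v-T_{s}v)/(s-1)\to Dv$ in $L^{2}(r^{-2}dx)$ as $s\downarrow1$.
\end{lem}

\begin{proof}
Definition \eqref{T} can be rewritten as
$$
T_{s}\phi(y)=s^{-\frac{d-1}{2}}\exp\Bigl(-i\int_{1/s}^{1}y\cdot A(ty)\,dt\Bigr)\phi(y/s),
$$
and $t\mapsto A(ty)$ is locally integrable on $(0,\infty)$ for almost every $y$. By \eqref{scale}, the $T_{s}$ are contractions of $L^{2}(r^{-2}dx)$. They are strongly continuous in $s$, by dominated convergence on the dense subspace $C_{c}(\Rd\setminus\{0\})$. For $\phi\in C^{\infty}_{c}(\Omega)$ and almost every $y$, the function $s\mapsto T_{s}\phi(y)$ is locally absolutely continuous and $s\partial_{s}T_{s}\phi=-T_{s}D\phi$. Therefore
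$$
\phi-T_{s}\phi=\int_{1}^{s}T_{t}D\phi\,\frac{dt}{t}.
$$
By \eqref{hardy}, both sides are continuous in $\phi$ from $\HA$ to $L^{2}(r^{-2}dx)$. Hence the formula holds for $v$, and the lemma follows on dividing by $s-1$.
\end{proof}

Two applications of (H1) now give the inequality on which the theorem rests.

\begin{pro}\label{keypro}
Let $v\in\HA$ have bounded support and satisfy $rH_{A}v\in L^{2}$. Then, for every $\eta\geq0$,
\begin{equation}\label{keyineq}
\delta\|\D v\|^{2}\leq-2\Re\int H_{A}v\;\overline{(Dv+\eta rv)}+\frac{\eta}{2}\int\frac{|v|^{2}}{r}.
\end{equation}
\end{pro}

\begin{proof}
Since $q(v-T_{s}v)\geq0$, Lemma \ref{decrease} gives
\begin{align*}
-2\Re\int H_{A}v\;\overline{(v-T_{s}v)}&=2\Re\,q(v,v-T_{s}v)\\
&=q(v)-q(T_{s}v)+q(v-T_{s}v)\geq\frac{\delta}{2}(1-s^{-2})\|\D v\|^{2}.
\end{align*}
Divide by $s-1$ and let $s\downarrow1$. By Lemma \ref{generator},
\begin{equation}\label{virial}
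-2\Re\int H_{A}v\;\overline{Dv}\geq\delta\|\D v\|^{2}.
\end{equation}
Next let $\rho=(r+\tau)^{1/2}$ with $\tau>0$. Since $q(\rho v)\geq0$, the product rule gives
$$
-\Re\int H_{A}v\;\rho^{2}\bar v=\Re\,q(v,\rho^{2}v)=q(\rho v)-\int|\nabla\rho|^{2}|v|^{2}\geq-\frac14\int\frac{|v|^{2}}{r}.
$$
Let $\tau\to0$, multiply by $2\eta$, and add the result to \eqref{virial}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We use two elementary facts. First, testing \eqref{helm} with $u$ and separating imaginary and real parts gives
\begin{equation}\label{mass}
\varepsilon\|u\|^{2}\leq\|rf\|\,\|u/r\|,\qquad q(u)\leq\lambda\|u\|^{2}+\|rf\|\,\|u/r\| .
\end{equation}
Second, let $\chi$ be a bounded Lipschitz function whose distributional Laplacian satisfies $|\Delta\chi|\leq C(1+1/r)$. Then multiplication by $\chi$ is bounded on $\HA$, and
\begin{equation}\label{leibniz}
H_{A}(\chi u)=\chi H_{A}u+2\nabla\chi\cdot\D u+u\Delta\chi .
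\end{equation}
Indeed, for $u,w\in C^{\infty}_{c}(\Omega)$ we have
$$
q(\chi u,w)-q(u,\bar\chi w)=\int\nabla\chi\cdot\bigl(\nabla(u\bar w)-2\bar w\,\D u\bigr)=-\int(2\nabla\chi\cdot\D u+u\Delta\chi)\bar w,
$$
and the two outer expressions are continuous on $\HA\times\HA$ by \eqref{hardy}.

The two ranges of $\lambda$ are treated separately.

\begin{pro}
If $0<\varepsilon<\lambda$, then $\|\D(e^{\mp i\lambda^{1/2}r}u)\|\leq C(d,h)\,\delta^{-2}\|rf\|$.
\end{pro}

\begin{proof}
We may assume that $u$ has bounded support. To see this, let $\chi_{R}=\chi(\cdot/R)$, where $R\geq1$ and $\chi\in C^{\infty}_{c}(\Rd)$ equals $1$ on the unit ball. By \eqref{leibniz}, $\chi_{R}u$ solves \eqref{helm} with right-hand side $f_{R}=\chi_{R}f+2\nabla\chi_{R}\cdot\D u+u\Delta\chi_{R}$. The functions $r\nabla\chi_{R}$ and $r\Delta\chi_{R}$ are uniformly bounded and vanish for $r<R$. So $rf_{R}\to rf$ in $L^{2}$ and $\chi_{R}u\to u$ in $\HA$ as $R\to\infty$, and the estimate passes to the limit.

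With the notation \eqref{notation}, let $v=e^{-ikr}u$ and $m=Dv+\eta rv$. By \eqref{leibniz},
\begin{align*}
H_{A}v&=e^{-ikr}\Bigl(H_{A}u-\frac{2ik}{r}Du-k^{2}u\Bigr)\\
&=e^{-ikr}(H_{A}u+k^{2}u)-\frac{2ik}{r}Dv=e^{-ikr}f-\frac{2ik}{r}\,m ,
\end{align*}
where we used $e^{-ikr}Du=Dv+ikrv$, $k^{2}=\lambda$ and $2k\eta=\pm\varepsilon$. This is \eqref{conj}. It shows that $rH_{A}v\in L^{2}$ and, because $k$ is real, that
$$
\Re(H_{A}v\,\bar m)=\Re(e^{-ikr}f\,\bar m)\qquad\text{almost everywhere.}
$$
Put $E=\|\D v\|$ and $F=\|rf\|$. Proposition \ref{keypro} and the Cauchy--Schwarz inequality give
$$
\delta E^{2}\leq2F\bigl(\|Dv/r\|+\eta\|v\|\bigr)+\tfrac12\,\eta\|v\|\,\|v/r\| .
$$
By \eqref{hardy}, $\|v/r\|\leq hE$ and $\|Dv/r\|\leq(1+\frac{d-1}{2}h)E$. Since $|v|=|u|$ and $\eta^{2}\leq\varepsilon/4$, the first inequality in \eqref{mass} gives $\eta\|v\|\leq\frac12(hEF)^{1/2}$. Hence, for some $c=c(d,h)\geq1$,
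$$
\delta E^{2}\leq c\,\bigl(EF+E^{1/2}F^{3/2}+E^{3/2}F^{1/2}\bigr).
$$
If $E>F$, the right-hand side is at most $3cE^{3/2}F^{1/2}$. In all cases, therefore, $E\leq(3c/\delta)^{2}F$.
\end{proof}

\begin{pro}\label{elliptic}
If $\lambda\leq\varepsilon$, then $\|\D u\|\leq4h\delta^{-1}\|rf\|$.
\end{pro}

\begin{proof}
In \eqref{mono}, use $q(T_{s}u)\geq0$ and let $s\to\infty$. Together with \eqref{mass} and \eqref{hardy}, this gives
$$
\frac{\delta}{2}\|\D u\|^{2}\leq q(u)\leq2\|rf\|\,\|u/r\|\leq2h\|rf\|\,\|\D u\| ,
$$
as required.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}\label{plane}
For $d=2$, assumption \eqref{hardy} cannot be omitted, because when $V=0$ it follows from (ii). Indeed, let $\phi\in C^{\infty}_{c}(\Omega)$ and $a>0$, and put $f=r^{-2}\phi\,\mathbf{1}_{\{r>a\}}$ and $u_{\varepsilon}=(H_{A}+i\varepsilon)^{-1}f$. By the diamagnetic inequality $H_{A}$ has trivial kernel, so $\varepsilon u_{\varepsilon}\to0$ in $L^{2}$ as $\varepsilon\to0$, by the spectral theorem. Then (ii) with $\lambda=0$ gives
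$$
\|rf\|^{2}=\int f\bar\phi=-\lim_{\varepsilon\to0}q(u_{\varepsilon},\phi)\leq C\|rf\|\,\|\D\phi\| .
$$
Letting $a\to0$ we obtain \eqref{hardy} with $h=C$. In particular, (ii) fails for $A=0$ and $V=0$ on $\R^{2}$, since $\|\phi/r\|=\infty$ whenever $\phi(0)\neq0$. These potentials are smooth and satisfy (H1) and (H2).
\end{remark}

\end{document}
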